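\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{\bf Realizing cubic graphs with convex polygons in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph of maximum degree three is the adjacency graph of a polyhedral surface in $\R^3$ with convex faces. The same holds for every $2$-degenerate graph. Neither the bound on the degree nor the bound on the degeneracy can be raised.
\end{abstract}

\section{Introduction}

A {\em convex-polyhedral surface} is a finite family of strictly convex polygons in $\R^3$ such that any two of them are disjoint, meet in a common corner, or meet in a complete side of both, and no side belongs to three of them. The surface may have a boundary. Its {\em adjacency graph} has a vertex for each polygon and an edge for each shared side. A graph is {\em realizable} if it is the adjacency graph of such a surface. All our graphs are finite and simple.

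By Steinitz's theorem, the boundaries of convex polytopes realize exactly the $3$-connected planar graphs. Characterizing the graphs realized by arbitrary convex-polyhedral surfaces is an open problem, see \cite{akk,schulz}. A construction of McMullen, Schulz and Wills \cite{msw} shows that hypercubes are realizable, so the average degree is unbounded. On the other hand, Thomassen \cite{thomassen} observed that $K_5$ is not realizable.

A systematic study was started by Arseneva, Kleist, Klemz, L\"offler, Schulz, Vogtenhuber and Wolff \cite{akk}. They realized all planar graphs, $K_{4,4}$, $K_{3,5}$, and every graph obtained from another one by subdividing each edge at least once. They also proved that no nonplanar $3$-tree is realizable.

Later Schulz \cite{schulz} showed that $K_{3,8}$ is realizable and $K_{3,250}$ is not.

Thus maximum degree two guarantees realizability and maximum degree four does not. To our knowledge, the remaining case of maximum degree three has been open. We settle it.

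\begin{theorem}\label{main}
Every graph of maximum degree at most three is realizable.
\end{theorem}

In our realization a cubic ($3$-regular) graph is represented by hexagons, no two of them are coplanar, and the hexagons of nonadjacent vertices are disjoint.

There is a similar gap for degeneracy. A graph is {\em $k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. The $1$-degenerate graphs are forests, so they are realizable, while $K_{3,250}$ and the nonplanar $3$-trees are $3$-degenerate. Our second theorem closes this gap as well. Recall that the {\em $3$-core} of a graph is what remains after deleting vertices of degree at most two for as long as possible.

\begin{theorem}\label{sparse}
If a graph contains no $K_4$ and its $3$-core is empty or cubic, then it is realizable. In particular, the following graphs are realizable.
\begin{enumerate}
\item All $2$-degenerate graphs.
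\item All $K_4$-free graphs in which every subgraph has average degree at most three.
\end{enumerate}
\end{theorem}

Subdividing each edge of a graph makes it $2$-degenerate, so the first statement contains the theorem of \cite{akk} on subdivisions.

Several other kinds of contact in space have been studied. Tietze \cite{tietze} showed that every graph is a contact graph of convex polytopes. Felsner and Francis \cite{ff} represented planar graphs by touching cubes, and Felsner, Knauer and Ueckerdt \cite{fku} represented $3$-colorable planar graphs by touching axis-parallel rectangles.

The variant closest to ours asks adjacent polygons to share a corner instead of a side. Evans, Rz\k{a}\.zewski, Saeedi, Shin and Wolff \cite{evans} proved that every graph has such a representation by convex polygons, and that triangles suffice for cubic graphs. A common side is a stronger requirement, because it forces each of the two polygons to stay on one side of the plane of the other. As $K_5$ shows, corner contacts cannot always be widened into side contacts.

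Section 2 contains the construction and the proof of Theorem \ref{main}. Theorem \ref{sparse} is derived in Section 3, which ends with some questions.

\section{Proof of Theorem \ref{main}}

We add the polygons one at a time and keep all of them unbounded until the very end. From far away, the polygons built so far look like wedges with a common apex, so they can be described by segments in a plane. Each new polygon is placed so far out that only this plane picture matters.

\subsection{Definitions and open models}

A {\em segment} is always closed and has two distinct endpoints. Its interior is the segment without its endpoints. The coordinates in $\R^2$ are $x,y$, and $o=(0,0)$. For $A\subset\R^2$ let
$$\cone(A)=\{t\,(p,1) : p\in A,\ t\ge 0\}\subset\R^3 .$$
For an affine function $\varphi(x,y)=\alpha x+\beta y+\gamma$ we write $\hat\varphi(x,y,z)=\alpha x+\beta y+\gamma z$. Thus $\hat\varphi(t\,(p,1))=t\,\varphi(p)$.

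\begin{definition}
An {\em open model} of a graph $G$ consists of the following data. Each vertex $v$ has a segment $I_v\subset\R^2$, called its {\em window}, and a nonempty compact convex set $B_v\subset\R^3$, such that its {\em region}
$$R_v=B_v+\cone(I_v)$$
lies in a plane $H_v$. Each edge $e=uv$ has a segment $s_e\subset B_u\cap B_v$. We denote the line of $I_v$ by $\ell_v$, and require the following.
\begin{itemize}
\item[(M1)] The lines $\ell_v$ are pairwise distinct.
\item[(M2)] If $u$ and $v$ are adjacent, then $R_u$ lies in a closed half-space bounded by $H_v$, and vice versa.
\item[(M3)] If $u$ and $v$ are distinct and nonadjacent, then $R_u\cap R_v=\emptyset$.
\item[(M4)] The segments of two edges with a common vertex do not lie on one line.
\end{itemize}
\end{definition}

If $\psi$ is an affine function whose zero set is $\ell_v$, then $H_v$ is a level set of $\hat\psi$. Hence (M1) says that no two of the planes $H_v$ are parallel or equal.

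Replacing a window by a subsegment keeps an open model open, and so does deleting a vertex. We will also use that $R_v$ is convex and $R_v+\cone(I_v)=R_v$, which gives
\begin{equation}\label{inside}
\conv(B_v\cup s)+\cone(J)\subset R_v \qquad\text{whenever } s\subset R_v \text{ and } J\subset I_v .
\end{equation}

To add a vertex with three neighbors, we prepare two of the windows in advance so that they form a letter T.

\begin{definition}
Let $a$ and $b$ be two vertices. An open model is a {\em T-model for $(a,b)$} if
\begin{itemize}
\item $I_b$ lies on the line $x=0$ and has $o$ in its interior,
\item $I_a$ has $o$ as an endpoint and otherwise lies in the half-plane $x>0$,
\item every other window lies in the half-plane $x>0$, and its line avoids $o$.
\end{itemize}
\end{definition}

By (M1), in the interior of each window $I_v$ we can choose a point $d_v$ that lies on no line $\ell_u$ with $u\ne v$. We call these points {\em marks}, and we choose them anew in each proof. In a T-model we make an exception and put $d_a=d_b=o$. Apart from this pair, the marks are distinct. To {\em shrink} a window means to intersect it with a small closed square centered at its mark. Shrinking takes a T-model to a T-model.

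\subsection{Preliminaries}

First we check that it is enough to find an open model.

\begin{lemma}\label{close}
Every graph with an open model is realizable. In the realization no two polygons are coplanar, the polygons of nonadjacent vertices are disjoint, and a vertex of degree $k\ge 2$ is represented by a $2k$-gon.
\end{lemma}

\begin{proof}
For an edge $e=uv$ let $L_e$ be the line $H_u\cap H_v$. It contains $s_e$. Let $\sigma_e$ be the middle third of $s_e$, and let $P_v$ be the convex hull of the segments $\sigma_e$ of the edges at $v$. If $v$ has degree one or zero, we also add points from the relative interior of $R_v$, so that $P_v$ becomes a triangle. In all cases $P_v\subset R_v$. By (M3), the polygons of nonadjacent vertices are disjoint.

Let $e=uv$ be an edge. By (M2), $R_v$ lies in a closed half-plane of $H_v$ bounded by $L_e$. If $f$ is another edge at $v$, then $s_f$ lies in this half-plane, and by (M4) it is not contained in $L_e$. So $\sigma_f$ is disjoint from $L_e$. The relative interior of $R_v$ is also disjoint from $L_e$. It follows that $P_v$ is two-dimensional, $P_v\cap L_e=\sigma_e$, and $\sigma_e$ is a side of $P_v$. The same holds for $P_u$. Since $P_u\cap P_v\subset L_e$, we get $P_u\cap P_v=\sigma_e$.

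We have also seen that the segments $\sigma_e$ at a vertex are pairwise disjoint. Hence no point lies in three polygons, and if $v$ has degree $k\ge2$, then the corners of $P_v$ are exactly the $2k$ endpoints of these segments. The planes of the polygons are distinct by (M1).
\end{proof}

The next lemma reduces the addition of a vertex to a problem in the plane.

\begin{lemma}\label{insert}
Consider an open model of $G$ and a set $N\subset V(G)$. Let $\varphi$ be a nonconstant affine function on $\R^2$ whose zero line $\ell$ differs from all the lines $\ell_u$. Let $Q$ be a compact convex polygon with nonempty interior on which $\varphi\ge 0$. For each $u\in N$ let $\psi_u$ be an affine function with zero set $\ell_u$. Suppose that the following hold.
\begin{itemize}
\item[(i)] $Q$ is disjoint from $I_u$ for every $u\notin N$.
\item[(ii)] For each $u\in N$ there is a point $r_u\in I_u$ in the interior of $Q$ such that $\psi_w(r_u)>0$ for all $w\in N\setminus\{u\}$.
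\item[(iii)] For each $u\in N$ there is a segment $J_u\subset I_u$ on which $\varphi\le 0$.
\item[(iv)] There is a segment $J\subset Q\cap\ell$ on which $\psi_u>0$ for all $u\in N$.
\end{itemize}
Then the graph obtained by adding a new vertex $v$ with neighborhood $N$ has an open model in which the window of $v$ is $J$, the window of each $u\in N$ is $J_u$, and the other windows are unchanged.
\end{lemma}

\begin{proof}
The plane of the new vertex will be $H_v=\{\hat\varphi=T\}$, where $T$ is a sufficiently large number. For $u\in N$ write $H_u=\{\hat\psi_u=c_u\}$ and fix a point $b_u\in B_u$.

The conditions on $r_u$ in (ii) are open, so a second point $r'_u\in I_u$ close to $r_u$ also satisfies them. Both points are interior to $Q$, so $\varphi$ is positive at them. For $r\in\{r_u,r'_u\}$ put
$$p_u(r)=b_u+\frac{T-\hat\varphi(b_u)}{\varphi(r)}\,(r,1).$$
For $T>\hat\varphi(b_u)$ these are two distinct points of $R_u\cap H_v$. Let $s_{uv}$ be the segment between them. As $T\to\infty$, the point $p_u(r)/T$ tends to $(r,1)/\varphi(r)$. This limit is an interior point of $\cone(Q)$, and $\hat\psi_w$ is positive there for every $w\in N\setminus\{u\}$. Therefore, for large $T$,
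\begin{equation}\label{far}
s_{uv}\subset \cone(Q),\qquad \hat\psi_w>c_w \text{ on } s_{uv} \ \ (w\in N\setminus\{u\}),\qquad \hat\varphi<T \text{ on } B_u .
\end{equation}

For $u\in N$ replace $B_u$ by $\conv(B_u\cup s_{uv})$ and $I_u$ by $J_u$. By (\ref{inside}), the new region of $u$ is contained in the old one, so all conditions involving only old vertices and edges still hold. Let $B_v$ be the convex hull of the segments $s_{uv}$, $u\in N$. If $N$ is empty, let $B_v$ be any one point of $H_v\cap\cone(Q)$. Put $I_v=J$. Since $\cone(Q)$ is a convex cone and $\hat\varphi$ vanishes on $\cone(J)$, we have
$$R_v\subset H_v\cap\cone(Q).$$

Condition (M1) holds by the choice of $\ell$. Let $u\in N$. By (\ref{far}) and (iii), $\hat\varphi\le T$ on the new region of $u$. By (\ref{far}) and (iv), $\hat\psi_u\ge c_u$ on $R_v$. This is (M2).

For (M4), note that the line of $s_{uv}$ is $H_u\cap H_v$. By (\ref{far}), the old segments at $u$ are disjoint from $H_v$, and the other new segments at $v$ are disjoint from $H_u$.

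It remains to check (M3) for $v$ and an old vertex $u\notin N$. By (i), the closed cones $\cone(Q)$ and $\cone(I_u)$ meet only at the origin. By compactness there is a $\kappa>0$ such that every $p\in\cone(Q)$ is at distance at least $\kappa|p|$ from $\cone(I_u)$. Every point of $R_u$ is within distance $\max_{p\in B_u}|p|$ of $\cone(I_u)$. Hence $R_u\cap\cone(Q)$ is a bounded set. It does not depend on $T$, so $H_v$ misses it when $T$ is large. Thus $R_u\cap R_v=\emptyset$.
\end{proof}

We also need to connect two open models by an edge. The device of drawing the two sides of a cut separately, moving one of them far away, and joining them along reserved rays was used for plane drawings with few slopes by Mukkamala and P\'alv\"olgyi \cite{mp}, building on \cite{kppt}. Here is a version for regions.

\begin{lemma}\label{glue}
Let $G_1$ and $G_2$ be disjoint graphs with open models, and let $u\in V(G_1)$ and $w\in V(G_2)$. Then the graph obtained from $G_1\cup G_2$ by adding the edge $uw$ has an open model.
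\end{lemma}

\begin{proof}
An invertible affine map $p\mapsto Mp+c$ of $\R^2$ extends to the linear map $(p,z)\mapsto(Mp+zc,z)$ of $\R^3$, which takes open models to open models. So after choosing marks in both models, we may assume that $d_u=d_w=o$. Call a pair $(i,j)\in V(G_1)\times V(G_2)$ {\em ordinary} if it is not $(u,w)$. Rotate the windows of the second model about $o$ so that all the lines of the two models are distinct and $d_i\ne d_j$ for every ordinary pair. Only finitely many angles are excluded.

Choose a nonzero vector $q\in\R^2$ that is not parallel to $\ell_u$, to $\ell_w$, or to $d_i-d_j$ for any ordinary pair. Shrink the windows so that no line parallel to $q$ meets both windows of an ordinary pair. Now translate the second model in space by $T(q,0)$, where $T$ is large. This does not change the windows.

Let $(i,j)$ be an ordinary pair and let $C=\cone(I_i)-\cone(I_j)$. If $(q,0)=t(p,1)-t'(p',1)$ with $p\in I_i$, $p'\in I_j$ and $t,t'\ge0$, then $t=t'>0$ and $p-p'$ is parallel to $q$, which we have excluded. So $(q,0)\notin C$. The cone $C$ is finitely generated, hence closed, so the distance of $T(q,0)$ from $C$ tends to infinity with $T$. A common point of the regions of $i$ and $j$ would put $T(q,0)$ in $B_i-B_j+C$, where $B_j$ is taken before the translation. Hence these regions are disjoint for large $T$.

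Let $\psi_u$ and $\psi_w$ be the linear functions on $\R^2$ that vanish on $\ell_u$ and $\ell_w$, normalized by $\psi_u(q)=-1$ and $\psi_w(q)=1$. After the translation we have $H_u=\{\hat\psi_u=c_u\}$ and $H_w=\{\hat\psi_w=c_w+T\}$, where $c_u$ and $c_w$ do not depend on $T$. Fix $T$ so large that the regions of all ordinary pairs are disjoint and
\begin{equation}\label{sides}
\hat\psi_w<c_w+T \text{ on } B_u,\qquad \hat\psi_u<c_u \text{ on the translated } B_w .
\end{equation}

The line $L=H_u\cap H_w$ has direction $(0,0,1)$. This vector is in the relative interior of both $\cone(I_u)$ and $\cone(I_w)$. Therefore both regions contain all sufficiently high points of $L$. Choose a segment $s_{uw}$ among these points, and replace $B_u$ and $B_w$ by their convex hulls with $s_{uw}$. Replace $I_u$ by $I_u\cap\{\psi_w\le0\}$ and $I_w$ by $I_w\cap\{\psi_u\le0\}$. These are segments, because the two windows cross at $o$. By (\ref{inside}), no region grows. Finally, (\ref{sides}) and the choice of the new windows give (M2) and (M4) for the new edge.
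\end{proof}

\subsection{Proof}

We apply Lemma \ref{insert} in the three situations shown in Figure \ref{fig}. Its hypotheses do not depend on the choice of affine coordinates in the plane, so each time we describe $Q$ in convenient coordinates $(\xi,\eta)$ and in terms of a small number $\delta>0$. Each time the lines $\ell$ belonging to different values of $\delta$ are parallel. So by excluding finitely many values of $\delta$, we can and do assume that $\ell$ avoids $o$ and differs from all the lines $\ell_u$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[gray!25] (-0.6,0.3) rectangle (2.6,0.9);
\draw (-0.15,-0.5) node[below] {$I_u$} -- (0.36,1.2);
\draw (2.2,-0.5) node[below] {$I_w$} -- (1.52,1.2);
\fill (0,0) circle (1.3pt) node[left] {$p$};
\fill (2,0) circle (1.3pt) node[right] {$p'$};
\draw[ultra thick] (0.8,0.3) -- node[below] {$J$} (1.2,0.3);
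\end{scope}
\begin{scope}[xshift=4.3cm]
\fill[gray!25] (0.8,-0.4) -- (1.2,0) -- (0,1.2) -- (-0.4,0.8) -- cycle;
\draw (0,-0.5) node[below] {$I_b$} -- (0,1.5);
\draw (0,0) -- (1.7,0) node[right] {$I_a$};
\fill (0,0) circle (1.3pt) node[left] {$o$};
\draw[ultra thick] (0.1,0.3) -- (0.3,0.1);
\node at (0.42,0.42) {$J$};
\end{scope}
\begin{scope}[xshift=7.9cm,yshift=0.4cm]
\fill[gray!25] (-0.5,-0.4) rectangle (2.9,0.4);
\draw (0,-0.9) node[below] {$I_b$} -- (0,0.9);
\draw (0,0) -- (0.8,-0.9) node[below] {$I_a$};
\draw (1.95,-0.9) node[below] {$I_w$} -- (2.45,0.9);
\fill (0,0) circle (1.3pt) node[left] {$o$};
\fill (2.2,0) circle (1.3pt) node[right] {$d_w$};
\draw[ultra thick] (1.0,-0.4) -- node[above] {$J$} (1.4,-0.4);
\end{scope}
\end{tikzpicture}
\caption{The two cases of Lemma \ref{two} and the case of Lemma \ref{three}. The polygon $Q$ is shaded, and $J$ is the new window.}
\label{fig}
\end{figure}

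\begin{lemma}\label{two}
Let $G'$ be obtained from $G$ by adding a vertex with at most two neighbors. If $G$ has an open model, then so does $G'$. If $G$ has a T-model for $(a,b)$, then so does $G'$.
\end{lemma}

\begin{proof}
Let $N$ be the neighborhood of the new vertex, and choose marks. We postpone the case when we have a T-model and $N=\{a,b\}$.

In all other cases the marks of the vertices in $N$ are distinct. Call them $p$ and $p'$. If $|N|<2$, complete them to two distinct points, using points of the half-plane $x>0$ that lie on none of the lines $\ell_u$. For each $u\in N$, the line $\ell_u$ contains exactly one of $p$ and $p'$. Choose the sign of $\psi_u$ so that it is positive at the other one. Then $\psi_u$ is also positive at their midpoint.

Take affine coordinates in which $p=(0,0)$ and $p'=(1,0)$. For $u\in N$ the window $I_u$ is not contained in the axis $\eta=0$. If its mark is an interior point, then it has points with $\eta>0$. The only window whose mark is an endpoint is $I_a$ in a T-model. If $a\in N$, we choose the sign of $\eta$ so that $I_a$ also has such points. Put
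$$\varphi=\eta-\delta,\qquad Q=[-1,2]\times[\delta,3\delta].$$
For $u\in N$ let $r_u$ be the point of $I_u$ with $\eta=2\delta$, and let $J_u=I_u\cap\{\eta\le\delta\}$. Let $J$ be a short segment of $\ell$ around $(1/2,\delta)$. As $\delta\to0$, the point $r_u$ tends to $d_u$, and $(1/2,\delta)$ tends to the midpoint of $p$ and $p'$. So (ii), (iii) and (iv) hold for small $\delta$. Also, for small $\delta$ the rectangle $Q$ contains no mark. Fix such a $\delta$ and shrink the windows of the vertices outside $N$ until (i) holds. Lemma \ref{insert} gives an open model of $G'$.

Suppose that we started with a T-model. Then the new windows of $a$ and $b$ agree with the old ones near $o$. Each of $p$ and $p'$ is $o$ or lies in the half-plane $x>0$, so their midpoint lies in this half-plane. Hence so does $J$, if $\delta$ is small and $J$ is short. As $\ell$ avoids $o$, the new model is a T-model.

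Finally, suppose that we have a T-model and $N=\{a,b\}$. Take linear coordinates with $\xi=x$ and $\ell_a=\{\eta=0\}$. Put
$$\varphi=\xi+\eta-\delta,\qquad Q=\{\delta\le\xi+\eta\le3\delta,\ |\xi-\eta|\le3\delta\},$$
$$\psi_a=\eta,\qquad \psi_b=\xi,\qquad r_a=(2\delta,0),\qquad r_b=(0,2\delta).$$
Let $J_a$ and $J_b$ be the parts of $I_a$ and $I_b$ where $\varphi\le0$, and let $J$ join $(\delta/3,2\delta/3)$ to $(2\delta/3,\delta/3)$. For small $\delta$, conditions (ii), (iii) and (iv) are immediate. Condition (i) holds because $Q$ is close to $o$ and the other windows do not contain $o$. The windows of $a$ and $b$ are unchanged near $o$, the segment $J$ lies in the half-plane $x>0$, and $\ell$ avoids $o$. So Lemma \ref{insert} again gives a T-model.
\end{proof}

A $2$-degenerate graph can be built from the graph with no vertices by adding vertices with at most two neighbors each. This gives the following.

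\begin{corollary}\label{degenerate}
Every $2$-degenerate graph has an open model.
\end{corollary}

The letter T allows us to add one vertex with three neighbors.

\begin{lemma}\label{three}
Suppose that $G$ has a T-model for $(a,b)$, and let $w$ be a third vertex of $G$. Then the graph obtained by adding a vertex with neighborhood $\{a,b,w\}$ has an open model.
\end{lemma}

\begin{proof}
Choose a mark $d_w$. It lies in the half-plane $x>0$ and is not on $\ell_a$. Take linear coordinates in which $\xi$ is a positive multiple of $x$ and $d_w=(1,0)$. Choose the sign of $\eta$ so that $\eta<0$ on $I_a\setminus\{o\}$. Then $\ell_a=\{\xi+\alpha\eta=0\}$ for some $\alpha>0$.

For $u\ne a,b$ the line $\ell_u$ avoids $o$, so it is not the axis $\eta=0$. Hence $I_w$ crosses this axis at $d_w$, and for every $u\notin\{a,b,w\}$ we can replace $I_u$ by a subsegment disjoint from the axis. Put
$$\varphi=\eta+2\delta,\qquad Q=[-1,2]\times[-2\delta,2\delta].$$
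Then (i) holds for small $\delta$. Let
$$\psi_a=\xi+\alpha\eta,\qquad \psi_b=\xi,\qquad r_a=(\alpha\delta,-\delta),\qquad r_b=(0,\delta),\qquad r_w=(1,0),$$
and normalize $\psi_w$ by $\psi_w(o)=1$. For small $\delta$ the three points lie on their windows and in the interior of $Q$. We have
$$\psi_a(r_b)=\psi_b(r_a)=\alpha\delta>0,\qquad \psi_a(r_w)=\psi_b(r_w)=1,$$
while $\psi_w(r_a)$ and $\psi_w(r_b)$ tend to $1$ as $\delta\to0$. This gives (ii).

Each of $I_a$, $I_b$ and $I_w$ has points with $\eta<0$. So for small $\delta$ their parts with $\eta\le-2\delta$ are segments, which gives (iii). The functions $\psi_a$, $\psi_b$ and $\psi_w$ all take the value $1/2$ at $(1/2,0)$. So for small $\delta$ a short segment of $\ell$ around $(1/2,-2\delta)$ satisfies (iv). Now apply Lemma \ref{insert}.
\end{proof}

The order in which we add the vertices is the one from Lov\'asz's proof of Brooks' theorem. It is based on the following fact.

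\begin{lemma}[Lov\'asz \cite{lovasz}]\label{brooks}
Every $2$-connected graph $G$ of minimum degree at least three that is not complete has a vertex $v$ with two nonadjacent neighbors $a$ and $b$ such that $G-\{a,b\}$ is connected.
\end{lemma}

\begin{lemma}\label{cubic}
Every connected cubic graph $G$ other than $K_4$ has an open model.
\end{lemma}

\begin{proof}
Since $G$ is connected and cubic, its only nonempty subgraph of minimum degree three is $G$ itself. So its proper subgraphs are $2$-degenerate. If $G$ has a bridge, we apply Corollary \ref{degenerate} to the two sides of the bridge and join them by Lemma \ref{glue}.

Otherwise $G$ is $2$-connected, because one of the three edges at a cut vertex would be a bridge. Take $v$, $a$ and $b$ from Lemma \ref{brooks}. List the vertices of $G$ starting with $a$ and $b$, followed by the others in nonincreasing order of their distance from $v$ in $G-\{a,b\}$. Then $v$ is last. Every vertex other than $a$, $b$ and $v$ has a later neighbor, so it has at most two earlier ones.

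For the two nonadjacent vertices $a$ and $b$ put
$$I_a=[0,1]\times\{0\},\quad B_a=\{(1,0,0)\},\qquad I_b=\{0\}\times[-1,1],\quad B_b=\{(0,0,0)\}.$$
We have $x\ge1$ on $R_a$ and $x=0$ on $R_b$, so the two regions are disjoint, and this is a T-model for $(a,b)$. Adding the vertices in the order of the list by Lemma \ref{two}, we get a T-model of $G-v$ for $(a,b)$. Lemma \ref{three} adds $v$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Realizations are bounded, so we may realize the components separately and then move them apart. A component that is not cubic is $2$-degenerate, so it has an open model by Corollary \ref{degenerate}. A cubic component other than $K_4$ has one by Lemma \ref{cubic}. In both cases Lemma \ref{close} gives a realization. The graph $K_4$ is realized by the four hexagons of a truncated tetrahedron. \hfill$\square$

\section{How sparse is sparse enough? and further questions}

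The regions of an open model are unbounded, so we can go on adding vertices after a cubic graph has been completed. This is all we need for the second theorem.

\begin{proof}[Proof of Theorem \ref{sparse}]
First note that if two disjoint nonempty graphs have open models, then so does their union. Indeed, we can add an isolated vertex to the first graph by Lemma \ref{two}, join it to the second graph by Lemma \ref{glue}, and then delete it.

Let $G$ be $K_4$-free, with a $3$-core that is empty or cubic. Each component of the $3$-core has an open model by Lemma \ref{cubic}, so the whole $3$-core has one. Put back the other vertices of $G$ in the reverse order of their deletion. Each has at most two neighbors when it is put back, so by Lemma \ref{two} we get an open model of $G$. By Lemma \ref{close}, $G$ is realizable.

A $2$-degenerate graph contains no $K_4$, and its $3$-core is empty. If every subgraph of a graph has average degree at most three, then a nonempty $3$-core has minimum degree at least three and average degree at most three, so it is cubic. This proves the two special cases.
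\end{proof}

All the choices in our proofs can be made rational, so after scaling the corners have integer coordinates. However, each new polygon is placed at a much larger scale than the earlier ones, and we have not tried to bound these coordinates. Can every cubic graph be realized on a grid of polynomial size? For corner contacts this is possible \cite{evans}.

In the graphs of Theorem \ref{sparse}, any $k\ge2$ vertices span at most $2k-3$ edges. We believe that this count alone is enough, but our method does not prove it.

\begin{conjecture}
If any $k\ge2$ vertices of a graph span at most $2k-3$ edges, then the graph is realizable.
\end{conjecture}

The proof that $K_5$ is not realizable relies on its triangles, and $K_{4,4}$ is realizable \cite{akk}. This leaves a natural question for the next degree: is every triangle-free graph of maximum degree four realizable?

\end{document}
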